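# Hankel determinants under arbitrary linear fractional transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Christoffel-type formula in Krattenthaler's paper [K1] evaluates the Hankel determinants of $aF$, where $a$ is a polynomial and no Hankel determinant of the series $F$ vanishes. We extend it to $(aF+b)/(cF+d)$, for polynomials with $ad-bc\neq0$ and an arbitrary series $F$ over an arbitrary field. The answer is a determinant of size $\deg(ad-bc)$ with an explicit prefactor. We then determine exactly which series have the recurrence property found in [K1]. We also prove the Han–Pedon unboundedness conjecture for $q$-metallic numbers, with the exact order of growth.

## 1. Known results and what is new

Let $K$ be a field and $\mathbb L=K((1/x))$. We write $\deg$ and $\operatorname{lc}$ for degree and leading coefficient in $\mathbb L$. For $F\in\mathbb L$ put
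$$\mu_i=[x^{-i-1}]F,\qquad H_n(F)=\det(\mu_{i+j})_{0\le i,j<n},\qquad H_0(F)=1 .$$
If $a=\sum_l\lambda_lx^l$, then $H_n(aF)=\det(\sum_l\lambda_l\mu_{i+j+l})$.

Suppose that $\operatorname{char}K=0$ and that all $H_n(F)\ne0$, so that the monic orthogonal polynomials $p_n$ exist. The main theorem of [K1] states that, for $a=\prod_{j=1}^{\delta}(x-\xi_j)$,
$$H_n(aF)=(-1)^{n\delta}H_n(F)\,\frac{\det\big(p_{n+i-1}(\xi_j)\big)_{1\le i,j\le\delta}}{\prod_{i<j}(\xi_j-\xi_i)}.\tag{1}$$
As explained there, the formula goes back to Christoffel, Brézin and Hikami, Lascoux, and Elouafi. The strongest related results known to me are the following.

* **Rational modifications.** Krattenthaler [K2] extended (1) to multiplication of the measure by a rational function, following Uvarov and Baik–Deift–Strahov [BDS]. The orthogonal polynomials must still exist. Christoffel–Uvarov formulas for multiple and matrix orthogonality are in [KV, M]. All these transformations are linear in $F$.
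* **Vanishing determinants.** Han and Yang [HY] removed the non-vanishing hypothesis for $xF$, $x^2F$ and $(F+\text{const})/x$.
* **Recurrences.** If the three-term recurrence of the $p_n$ has eventually constant coefficients, the scaled determinants $H_n(aF)$ satisfy a linear recurrence of order $2^{\deg a}$ [K1, Corollary 9].
* **Metallic numbers.** Han and Pedon proved that the $\ell$-shifted Hankel determinants of the $\nu$-th $q$-metallic number are periodic for $\ell\le\nu+2$ [HP1, HP2]. For $\ell\ge\nu+3$ they conjectured unboundedness [HP1] and quasi-polynomiality [HP2]. Unboundedness is known for $\ell=\nu+3$, $\nu\ge2$ [HY].

This paper proves three results.

1. Theorem 1 extends (1) to all linear fractional transformations, including the nonlinear ones, with no non-vanishing hypothesis. It covers the settings of (1), [K2] and [HY]. We do not treat the matrix-valued theory.
2. Theorem 2 replaces the sufficient condition for recurrences by a necessary and sufficient one.
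3. Theorem 3 proves unboundedness and quasi-polynomiality for all $\nu\ge1$ and $\ell\ge\nu+3$, and finds the exact degree.

Several ideas come from earlier work. Linear fractional transformations of $F$ are Zhedanov's rational spectral transformations [Z]. The case of a single continued fraction step is a known lemma [SX, H]. Fixed-size determinants for ratios of tau functions are familiar from Schlesinger transformations; see [BC]. The bordered determinant of Section 3 is a finite version of Sato's semi-infinite wedge.

## 2. Results

### Data attached to $F$

Call $n\geq 0$ *normal* if $H_n(F)\neq0$, and let $0=s_0<s_1<\cdots$ be the normal indices. We use the following classical facts on continued fractions; see [H], and [HY, §1.2] for their history.

The convergents $q_k/p_k$ of $F$, with $p_k$ monic, satisfy $\deg p_k=s_k$ and
$$p_kF-q_k=h_kx^{-s_{k+1}}+\text{lower terms},\qquad h_k\ne0,$$
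$$H_{s_{k+1}}(F)=(-1)^{\binom{s_{k+1}-s_k}{2}}h_k^{\,s_{k+1}-s_k}H_{s_k}(F).\tag{2}$$
There are finitely many normal indices exactly when $F$ is rational (Kronecker). In that case $p_kF=q_k$ for the last $k$, and we put $s_{k+1}=\infty$. If every index is normal, the $p_k$ are the orthogonal polynomials.

Let $V=K[x]^2$, regarded as row vectors. Put $w_k=(p_k,-q_k)$ for $k\ge0$, and put $w_{-1}=(0,1)$, $s_{-1}=-\infty$.

For integers $m$ and $\delta\ge0$, define the **window** $f_1,\dots,f_\delta\in V$ at $m$ as follows. For $k=-1,0,1,\dots$ in turn, list the first few of
$$w_k,\ xw_k,\ x^2w_k,\ \dots,$$
taking as many as there are integers in $[s_k,s_{k+1})\cap[m,m+\delta)$.

Put $\tau_{m,\delta}=0$ if the closed interval $[m,m+\delta]$ contains no normal index. Otherwise put
$$\tau_{m,\delta}=\begin{cases}(-1)^{\binom{|m|}2},& m<0,\\ H_m(F),& m\text{ normal},\\ (-1)^{m^-m^++\binom{m^-}{2}}\,h_k^{\,m^-}H_{s_k}(F),& s_k<m<s_{k+1},\end{cases}$$
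where $m^-=m-s_k$ and $m^+=s_{k+1}-m$.

### Data attached to the transformation

Let $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ have entries in $K[x]$, and let $\Delta=ad-bc\ne0$ have degree $\delta$. Scale $M$ by a constant so that the first nonzero entry of $(c,d)$ is monic.

Let $g$ be the monic gcd of $c$ and $d$, let $\eta=\deg g$, and write $(c,d)=g\,(c_0,d_0)$. Choose polynomials $a_0,b_0$ with $a_0d_0-b_0c_0=1$, taking $(a_0,b_0)=(1,0)$ if $c=0$.

In the $K[x]$-basis $(a_0,b_0),(c_0,d_0)$ of $V$, the rows of $M$ have coordinates $(\Delta/g,*)$ and $(0,g)$. Hence $V/VM$ has the ordered $K$-basis
$$(\omega_1,\dots,\omega_\delta)=\big(x^{\eta-1}(c_0,d_0),\dots,(c_0,d_0),\ (a_0,b_0),\dots,x^{\delta-\eta-1}(a_0,b_0)\big).$$
Let $\varphi_1,\dots,\varphi_\delta:V\to K$ be the corresponding coordinate functionals, which are computed by polynomial division. Put
$$[f_1,\dots,f_\delta]_M=\det\big(\varphi_j(f_i)\big).$$
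For monic $c_0$, let $\operatorname{Res}(c_0,d_0)$ be the determinant of multiplication by $d_0$ on $K[x]/(c_0)$. Empty determinants equal $1$, and $\binom z2=z(z-1)/2$ for all $z\in\mathbb Z$.

**Theorem 1.** *Let $K$ be any field and let $F\in\mathbb L$ satisfy $J=cF+d\ne0$. Put*
$$G=\frac{aF+b}{cF+d},\qquad e=\deg J,\qquad \kappa=\operatorname{lc}J,\qquad\gamma=\deg c .$$
*Let $n\ge0$. If $c\neq0$, assume also $2n\ge\gamma+e-\delta$. Then*
$$\boxed{\,H_n(G)=C\left(\frac{(-1)^\delta\operatorname{lc}\Delta}{\kappa^2}\right)^{n}\tau_{n-e,\delta}\;[f_1,\dots,f_\delta]_M\,}\tag{3}$$
*where $f_1,\dots,f_\delta$ is the window of $F$ at $n-e$. Here $C=1$ if $c=0$, and otherwise*
$$C=(-1)^{\binom{\gamma+e}2+\binom{\gamma-\eta}2+e}\,\frac{\kappa^{\gamma+e-\delta}}{\operatorname{Res}(c_0,d_0)}.$$

The restriction on $n$ cannot be dropped, as $F=x$, $G=1/F$, $n=0$ shows. Three special cases make the formula concrete.

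**(a) Linear combinations of an arbitrary sequence.** Take $M=\operatorname{diag}(a,1)$ with $a$ monic, and let $u_i$ be the first component of $f_i$. For every $F$ and every $n\ge0$,
$$H_n(aF)=(-1)^{n\delta}\,\tau_{n,\delta}\,\det\big([x^{j-1}](u_i\bmod a)\big)_{1\le i,j\le\delta}.$$
If $a$ has distinct roots $\xi_j$, the last determinant equals $\det(u_i(\xi_j))/\prod_{i<j}(\xi_j-\xi_i)$. When all indices are normal, this is (1).

**(b) Rational modifications.** If $F=\int d\mu(t)/(x-t)$, the series of the measure $(a/d)\,d\mu$ has the form $(aF+b)/d$. Suppose that $ad$ has simple zeros and that those of $d$ lie off the support. Then the dual of $V/VM$ has the basis consisting of $(u,v)\mapsto u(\xi)$ for $a(\xi)=0$ and $(u,v)\mapsto u(y)F(y)+v(y)$ for $d(y)=0$. This gives the determinant of orthogonal polynomials and functions of the second kind in [K2].

**(c) Nonlinear transformations.** Let $c$ be monic and coprime to $d$, let $\Delta$ have distinct roots $\xi_j$, and let all indices be normal. The map $(u,v)\mapsto ud-vc$ identifies $V/VM$ with $K[x]/(\Delta)$. For $n\ge e$, the product $\tau_{n-e,\delta}[f_1,\dots,f_\delta]_M$ in (3) becomes
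$$H_{n-e}(F)\,\frac{\det\big((d\,p_{n-e+i-1}+c\,q_{n-e+i-1})(\xi_j)\big)}{\prod_{i<j}(\xi_j-\xi_i)}.$$

### Recurrences

A sequence is *C-finite* if it eventually satisfies a linear recurrence with constant coefficients. Call $F\in\mathbb L\setminus K(x)$ *Pellian* if $K(x,F)=K(x,\varepsilon)$, where
$$\varepsilon^2-T\varepsilon+t=0,\qquad T\in K[x]\text{ monic of degree }N\ge1,\quad t\in K^*.\tag{4}$$
In characteristic $0$ this says that $F\in K(x,\sqrt D)$ for a polynomial $D$ such that $X^2-DY^2\in K^*$ has a polynomial solution with $Y\neq0$.

**Theorem 2.** *Let $\operatorname{char}K=0$ and $F\in\mathbb L\setminus K(x)$. The following are equivalent.*

1. *$F$ is Pellian.*
2. *There are $\sigma_n\in K^*$ such that $\sigma_nH_n(G)$ is C-finite for every field $K'\supseteq K$ and every $G\in K'(x,F)$.*
3. *There are $\sigma_n\in K^*$ such that $\sigma_n\det(y\mu_{i+j}-\mu_{i+j+1})_{0\le i,j<n}$ is C-finite over $K(y)$, where $y$ is an indeterminate.*

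*Under (4) one may take $\sigma_n=t^{-\sum_{0\le i<n}\lfloor i/N\rfloor}$. If $G=(a\varepsilon+b)/(c\varepsilon+d)$ with $\deg(ad-bc)=\delta$, then on each residue class modulo $N$ the recurrence has order at most $2^\delta$.*

The setting of [K1, Corollary 9] has $N=1$, and we recover its order $2^{\deg a}$.

### Metallic numbers

For $\nu\ge1$, the $q$-metallic number $\Phi_\nu\in1+q\mathbb Z[[q]]$ is determined by [HP1]
$$q\Phi_\nu^2+\big((1+q^\nu)(1-q)-(q+\dots+q^{\nu})\big)\Phi_\nu=1.\tag{5}$$
Write $H^{(\ell)}_n=\det([q^{i+j+\ell}]\Phi_\nu)_{0\le i,j<n}$.

**Theorem 3.** *Let $\nu\ge1$, $\ell\ge\nu+1$ and $N=2\nu(\nu+1)$. There are polynomials $\Pi_0,\dots,\Pi_{N-1}\in\mathbb Q[X]$ such that*
$$H^{(\ell)}_{m+jN}=(-1)^{\nu j}\,\Pi_m(j)\quad(0\le m<N,\ j\ge0),\qquad \max_m\deg\Pi_m=\left\lfloor\frac{(\ell-\nu-1)^2}{4}\right\rfloor .$$
*In particular, $(H^{(\ell)}_n)_{n\ge0}$ is unbounded for every $\ell\ge\nu+3$.*

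## 3. Proof of Theorem 1

For $w=(u,v)\in V$, call $r_F(w)=uF+v$ its *remainder*. For $i\in\mathbb Z$ define
$$\rho^F_i(w)=[x^{-i-1}]\,r_F(w),\qquad \pi_i(w)=[x^i]\,u .$$
Writing $[\cdot]_+$ for the polynomial part, put
$$z_i^F=(x^i,-[x^iF]_+)\quad(i\ge0),\qquad z^F_i=(0,x^{-i-1})\quad(i<0).$$
These vectors form a basis of $V$. The coordinate along $z_i^F$ is $\pi_i$ for $i\ge0$ and $\rho_i^F$ for $i<0$. Also $\rho_j^F(z_i^F)=\mu_{i+j}$ for $i,j\ge0$. For $\alpha,\beta\ge0$, the space
$$V_F(\alpha,\beta)=\{w:\deg u<\alpha,\ \deg r_F(w)<\beta\}$$
has the basis $z^F_{-\beta},\dots,z^F_{\alpha-1}$.

Let $\psi=(\psi_1,\dots,\psi_\delta)$ be any linear functionals on $V$, and let $m\in\mathbb Z$. Choose $\alpha\ge\max(0,m+\delta)$ and $\beta\ge\max(0,-m)$. Define $B^F_m(\psi)$ as the determinant obtained by evaluating the functionals (columns)
$$\rho^F_{-\beta},\dots,\rho^F_{m-1},\quad\psi_1,\dots,\psi_\delta,\quad\pi_{m+\delta},\dots,\pi_{\alpha-1}\tag{6}$$
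on the vectors $z^F_{-\beta},\dots,z^F_{\alpha-1}$ (rows).

Increasing $\alpha$ or $\beta$ by one adds a column whose only nonzero entry is a diagonal $1$. So $B^F_m(\psi)$ does not depend on $\alpha,\beta$. For $\delta=0$ and $m\ge0$ it equals $H_m(F)$.

Theorem 1 follows by combining the next two statements.

**Lemma 4.** *If $f_1,\dots,f_\delta$ is the window at $m$, then $B_m^F(\psi)=\tau_{m,\delta}\det(\psi_j(f_i))$.*

*Proof.* If $m+\delta<0$, the column $\pi_{-1}$ is zero and both sides vanish. Otherwise take $\alpha=m+\delta$ and $\beta=\max(0,-m)$, so that there are no $\pi$-columns.

For $l\ge0$ and $0\le i<s_{l+1}-s_l$, the vector $x^iw_l$ has a monic first component of degree $s_l+i$ and a remainder of negative degree. Replacing each row $z^F_{s_l+i}$ by $x^iw_l$ is therefore a unitriangular change.

If $m\le0$, there are no $\rho$-columns, and the rows are the $f_i$ with the first $|m|$ reversed. This gives the claim.

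Now let $m>0$ and $s_k\le m<s_{k+1}$, and put $m^-=m-s_k$, $m^+=s_{k+1}-m$. We have
$$\rho_j^F(x^iw_l)=\begin{cases}0,&i+j<s_{l+1}-1,\\ h_l,&i+j=s_{l+1}-1.\end{cases}$$
Thus the rows with $l\ge k$ vanish in the first $s_k$ columns. The upper left $s_k\times s_k$ block has determinant $H_{s_k}(F)$.

Call a row *null* if $l>k$, or if $l=k$ and $i<m^+$. Null rows vanish in all $m$ of the $\rho$-columns. There are three cases.

* If $m^-=0$, the last $\delta$ rows are null and equal $f_1,\dots,f_\delta$. The claim follows.
* If $m^->0$ and $m^+>\delta$, the $\delta+1$ rows $w_k,\dots,x^\delta w_k$ are present and null. Both sides vanish.
* If $m^->0$ and $m^+\le\delta$, the null rows are again $f_1,\dots,f_\delta$. The other $m^-$ rows with $l=k$ form an anti-triangular block in the columns $\rho^F_{s_k},\dots,\rho^F_{m-1}$, with determinant $(-1)^{\binom{m^-}2}h_k^{m^-}$. Moving them above the $m^+$ null rows with $l=k$ contributes $(-1)^{m^-m^+}$ and makes the matrix block triangular. ∎

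**Proposition 5.** *Under the hypotheses of Theorem 1,*
$$H_n(G)=C\big((-1)^\delta\kappa^{-2}\operatorname{lc}\Delta\big)^n\,B^F_{n-e}(\varphi_1,\dots,\varphi_\delta).$$

*Proof.* Put $m=n-e$ and $J'=a-cG=\Delta/J$. Then $J'$ has degree $e'=\delta-e$ and leading coefficient $\kappa'=\operatorname{lc}\Delta/\kappa$.

Let $W\in V$ have first component $U$, and let $R=r_G(W)$. Direct calculation shows that $WM$ has first component $u$ and remainder given by
$$u=J'U+cR,\qquad r_F(WM)=JR.\tag{7}$$

Choose large $\alpha,\beta$, subject to $\alpha+e'=\beta+\gamma$ if $c\ne0$. Put $\alpha'=\alpha+e'$, $\beta'=\beta+e$ and $X=V_F(\alpha',\beta')$. By (7), $V_G(\alpha,\beta)M\subseteq X$. We may also assume that all $\omega_i\in X$. The family
$$\mathcal B=\big(z^G_{-\beta}M,\dots,z^G_{-1}M,\ \omega_1,\dots,\omega_\delta,\ z^G_0M,\dots,z^G_{\alpha-1}M\big)$$
has $\alpha+\beta+\delta=\dim X$ members. Let $\det\mathcal B$ be its determinant in the basis $(z_i^F)$ of $X$.

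**Step 1: comparing the determinants.** Evaluate the functionals (6), with $\alpha',\beta',\varphi$ in place of $\alpha,\beta,\psi$, on $\mathcal B$. The resulting determinant is $\det\mathcal B\cdot B_m^F(\varphi)$.

We compute it in a second way. Move the rows $\omega_i$ past the next $n$ rows, which contributes $(-1)^{n\delta}$. Since $\beta+n=\beta'+m$, these rows now have the same positions as the $\varphi$-columns. As $\varphi_j(VM)=0$ and $(\varphi_j(\omega_i))$ is the identity matrix, we may delete those rows and columns.

For $W\in V_G(\alpha,\beta)$, equation (7) gives
$$\rho^F_{i-e}(WM)=\kappa\,\rho^G_i(W)+\big(\text{a combination of }\rho_l^G(W),\ -\beta\le l<i\big),$$
$$\pi_{i+e'}(WM)=\kappa'\pi_i(W)+\big(\text{a combination of }\pi_l(W),\ i<l<\alpha\big)+[x^{i+e'}](cR).$$
We use the first identity for $-\beta\le i<n$ and the second for $n\le i<\alpha$. If $c\ne0$, the last term involves only $\rho^G_l(W)$ with
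$$-\beta\le l\le\gamma-e'-n-1\le n-1,$$
by the hypothesis on $n$. Column operations therefore remove all the extra terms, and
$$\det\mathcal B\cdot B_m^F(\varphi)=(-1)^{n\delta}\kappa^{\beta+n}(\kappa')^{\alpha-n}H_n(G).$$
It remains to prove
$$\det\mathcal B\cdot\kappa^{\alpha-\beta}(\operatorname{lc}\Delta)^{-\alpha}=C.\tag{8}$$

**Step 2: the constant when $c=0$.** Here $\kappa=1$ and $\eta=e$. The first $\beta'$ members of $\mathcal B$ are vectors $(0,v)$ with $v$ monic of degrees $\beta'-1,\dots,0$. The others have first components $1,\dots,x^{e'-1},a,\dots,x^{\alpha-1}a$. So $\det\mathcal B=(\operatorname{lc}\Delta)^\alpha$, which is (8).

**Step 3: the constant when $c\ne0$.** Put
$$\gamma_0=\gamma-\eta,\qquad A=\beta+\eta=\alpha'-\gamma_0,\qquad Y=(c_0,d_0),\qquad\theta(u,v)=ud_0-vc_0.$$
The first $A$ members of $\mathcal B$ are $Y$ times monic polynomials of degrees $A-1,\dots,0$. Their span $X_0$ is killed by $\theta$. The remaining $\beta'+\gamma_0$ members are mapped by $\theta$ to
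$$1,\dots,x^{\delta-\eta-1},\ \Delta/g,\dots,x^{\alpha-1}\Delta/g.$$
Hence $\mathcal B$ is a basis of $X$, and $\theta$ identifies $X/X_0$ with the polynomials of degree less than $\beta'+\gamma_0$. The displayed images have determinant $(\operatorname{lc}\Delta)^\alpha$ in the monomial basis.

Compare $\mathcal B$ with
$$\mathcal B'=\big(x^{A-1}Y,\dots,Y,\ z^F_0,\dots,z^F_{\gamma_0-1},\ z^F_{-1},\dots,z^F_{-\beta'}\big).$$
We have $\theta(z_i^F)\equiv x^id_0\pmod{c_0}$ for $i\ge0$, and $\theta(z^F_{-j-1})=-x^jc_0$ for $j\ge0$. In the monic basis $1,\dots,x^{\gamma_0-1},c_0,\dots,x^{\beta'-1}c_0$, these images form a block triangular matrix with determinant $(-1)^{\beta'}\operatorname{Res}(c_0,d_0)$. Therefore
$$\det\mathcal B=\frac{(-1)^{\beta'}(\operatorname{lc}\Delta)^\alpha}{\operatorname{Res}(c_0,d_0)}\det\mathcal B'.$$

Next, $x^jY$ equals $z^F_{j+\gamma_0}$ plus a combination of basis vectors of smaller index. Up to a unitriangular change, $\mathcal B'$ is thus the basis $(z_i^F)$ reversed, with one block of length $\gamma_0$ reversed again. So
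$$\det\mathcal B'=(-1)^{\binom{\alpha'+\beta'}2+\binom{\gamma_0}2}.$$
Finally, $\alpha'+\beta'=2\beta+\gamma+e$ gives
$$\binom{\alpha'+\beta'}2+\beta'\equiv\binom{\gamma+e}2+e\pmod 2,$$
and $\alpha-\beta=\gamma+e-\delta$. This proves (8). ∎

## 4. Proof of Theorem 2

The implication 2 ⇒ 3 is the case $K'=K(y)$, $G=(y-x)F$.

### 1 ⇒ 2, with the order bound

The following lemma adapts the tensor product argument of [K1, §8].

**Lemma 6.** *Suppose that $f_i(k)\in V$ satisfy $f_i(k+2)=Tf_i(k+1)-tf_i(k)$ for $1\le i\le\delta$ and $k\geq0$. Then $[f_1(k),\dots,f_\delta(k)]_M$ satisfies the recurrence of order $2^\delta$ given by the characteristic polynomial $\chi$ of*
$$\bigotimes_{j=1}^\delta\begin{pmatrix}T(\xi_j)&-t\\1&0\end{pmatrix},$$
*where $\xi_1,\dots,\xi_\delta$ are the roots of $\Delta$ with multiplicity.*

*Proof.* Passing to the basis $(a_0,b_0),(c_0,d_0)$ and rescaling the first row, we may assume that $c=0$ and that $a,d$ are monic. The bracket and the coefficients of $\chi$ are then universal polynomials in $t$ and in the coefficients of $a,b,d,T,f_i(0),f_i(1)$. So it suffices to treat generic coefficients, for which the $\xi_j$ are distinct.

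Over a splitting field, $V/VM$ is then a direct sum of lines on which $x$ acts by the $\xi_j$. Let $\psi_j$ be the coordinates on these lines. The bracket is a constant multiple of $\det(\psi_j(f_i(k)))$. Each entry in column $j$ satisfies the recurrence with characteristic polynomial $Z^2-T(\xi_j)Z+t$. By Cayley–Hamilton, $\chi$ annihilates every term in the expansion of the determinant. ∎

Assume (4). Replacing $\varepsilon$ by $T-\varepsilon$ if necessary, which does not change $\delta$, we have $\varepsilon=tx^{-N}+\cdots$. The series $F_0=\varepsilon/t$ satisfies $F_0=1/(T-tF_0)$. Its continued fraction data are therefore
$$s_k=kN,\qquad h_k=t^k,\qquad w_{k+2}=Tw_{k+1}-tw_k\quad(k\ge0).$$

If $G$ is rational, then $H_n(G)$ is eventually zero. Any other $G\in K'(x,F)$ is a linear fractional transform of $F_0$. Apply Theorem 1 over $K'$, with $m=n-e=kN+m_0$, where $0\le m_0<N$ is fixed and $k$ is large.

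Put $\Sigma(m)=\sum_{0\le i<m}\lfloor i/N\rfloor=N\binom k2+km_0$. By (2),
$$\tau_{m,\delta}=\text{const}\cdot(-1)^{k\binom N2}t^{\Sigma(m)},$$
where the constant lies in $\{0,\pm1\}$ and does not depend on $k$. Since $\Sigma(m+N)-\Sigma(m)=m$, the factor $t^{\Sigma(m)-\Sigma(m+e)}$ is geometric in $k$.

Thus $t^{-\Sigma(n)}H_n(G)$ is a geometric sequence in $k$ times a bracket to which Lemma 6 applies. This gives the order bound. A sequence that is C-finite on every residue class modulo $N$ is C-finite, so statement 2 follows.

### 3 ⇒ 1

Let $\Omega$ be the algebraic closure of $K(x)$ inside an algebraic closure of $\mathbb L$. Let $\bar K\subset\Omega$ be the algebraic closure of $K$. Write $S$ for the shift $n\mapsto n+1$.

**Step 1: numerators satisfy the same recurrence.** For $s_k\le n<s_{k+1}$, Theorem 1 gives $H_n((y-x)F)=\tau_{n,1}p_k(y)$. Put
$$W_n=(u_n,v_n)=\sigma_n\tau_{n,1}w_k,\qquad r_n=u_nF+v_n.$$
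Then $\deg u_n\le n$ and $\deg r_n\le-n-1$. Also $W_{s_k}$ is a nonzero multiple of $w_k$, and there are infinitely many $s_k$.

By hypothesis, some nonzero $A\in K[x,S]$ annihilates $(u_n)$ for large $n$. For large $n$, the polynomial $Av_n=Ar_n$ has negative degree, so it vanishes. Hence, for large $n$,
$$W_n=\sum_{\lambda}P_\lambda(n)\lambda^n,\tag{9}$$
with finitely many distinct $\lambda\in\Omega^*$ and nonzero $P_\lambda\in\Omega[X]^2$. Such an expansion is unique. Let $L_\lambda\subseteq\Omega^2$ be the span of the coefficient vectors of $P_\lambda$.

**Step 2: if $\lambda\lambda'\notin\bar K$, then $L_\lambda$ and $L_{\lambda'}$ are the same line.** Fix $j\ge0$. The sequence
$$D_n=\det(W_n,W_{n+j})=u_nr_{n+j}-u_{n+j}r_n$$
is C-finite over $K(x)$ and consists of polynomials of degree less than $j$.

Let $\sum_{l=0}^LA_l(S)x^l$ annihilate it, where $A_l\in K[S]$ and $A_L\ne0$. Comparing top coefficients in $x$ shows that $A_L(S)D$ has degree less than $j-1$. This new sequence satisfies the same recurrence, so iteration gives $A_L(S)^jD=0$. Thus only bases in $\bar K$ occur in the expansion of $D_n$.

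Consequently, for $\xi\notin\bar K$ and all $j\ge0$,
$$\sum_{\lambda\lambda'=\xi}\det\big(P_\lambda(X),P_{\lambda'}(X+j)\big)(\lambda')^j=0.$$
The $\lambda'$ in this sum are distinct, so each determinant vanishes identically in $X$ and $j$. Every vector of $L_\lambda$ is therefore parallel to every vector of $L_{\lambda'}$, as claimed.

**Step 3: there are exactly two lines.** The degrees of the $u_n$ are unbounded, so some base $\lambda_1$ is not in $\bar K$. By Step 2, $L_+=L_{\lambda_1}$ is a line.

Distinct $w_k$ are not proportional, so some $L_-=L_{\lambda_2}$ differs from $L_+$. Then $\lambda_1\lambda_2\in\bar K$, and $L_-$ is also a line.

Each $L_\lambda$ differs from at least one of $L_\pm$, so each $\lambda$ lies in $\bar K\lambda_1^{\pm1}$. Step 2 then gives $L_\lambda=L_\pm$, with the same sign. Choosing vectors $b_\pm$ spanning $L_\pm$, we obtain
$$W_n=\lambda_1^{n}A^+_n\,b_++\lambda_1^{-n}A^-_n\,b_-.\tag{10}$$
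The scalars $A_n^\pm$ lie in a finite-dimensional $\bar K$-subspace of $\Omega$. Each of the two sequences is nonzero infinitely often.

**Step 4: absolute values.** A non-archimedean absolute value that is trivial on $K$ takes only finitely many values on that subspace.

Take such an absolute value on $\Omega$ above a finite place of $K(x)$. The polynomial vectors $W_n$ are bounded, so (10) forces $|\lambda_1|=1$.

For the extension of the absolute value $2^{\deg}$ of $\mathbb L$, the $W_n$ are unbounded, so $|\lambda_1|\ne1$. Exchanging $\lambda_1$ and $\lambda_2$ if necessary, assume $|\lambda_1|>1$. Since $r_n\to0$, equation (10) gives $r_F(b_+)=0$. Hence $F\in\Omega$ and $L_+=\Omega\,(1,-F)$.

**Step 5: conjugates.** An automorphism $\iota$ of $\Omega$ over $K(x)$ fixes each $W_n$. By the uniqueness of (9), it permutes the bases, and $\iota L_\lambda=L_{\iota\lambda}$. So it permutes $L_+$ and $L_-$, and $F$ is quadratic over $K(x)$. Moreover, $\iota\lambda_1\in\bar K\lambda_1$ if $\iota F=F$, and $\iota\lambda_1\in\bar K\lambda_1^{-1}$ otherwise.

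Let $\varepsilon\in K(x,F)$ be the product of the conjugates of $\lambda_1$ over $K(x,F)$. Let $\varepsilon'$ be its image under the nontrivial automorphism of $K(x,F)/K(x)$. For some $l\ge1$ we have $\varepsilon\in\bar K^*\lambda_1^l$ and $\varepsilon'\in\bar K^*\lambda_1^{-l}$. Hence
$$t=\varepsilon\varepsilon'\in\bar K^*\cap K(x)=K^*.$$
By Step 4, $T=\varepsilon+\varepsilon'\in K(x)$ has no finite pole and has positive degree, and $\varepsilon\ne\varepsilon'$. Rescaling $\varepsilon$ to make $T$ monic gives (4). ∎

## 5. Proof of Theorem 3

Take $K=\mathbb Q$ and $k=\ell-\nu-1$. Put
$$[\nu]=1+x+\dots+x^{\nu-1},\qquad P=(1+x^\nu)(1-x)+x[\nu],\qquad F=x^\nu\Phi_\nu(1/x).$$
Then $H_n^{(\ell)}=H_n(x^kF)$, and (5) becomes
$$F^2-PF-x^{2\nu+1}=0.\tag{11}$$
We use one result of Han and Pedon [HP1, Theorem "Values and Periodicity"]: $H^{(\nu+1)}_{n+N}=(-1)^\nu H_n^{(\nu+1)}$ for all $n\geq0$. In particular,
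$$H_{jN}(F)=(-1)^{\nu j}.\tag{12}$$

The series $F=x^\nu+\cdots$ is irrational. Otherwise (11) would make it a polynomial dividing $x^{2\nu+1}$. Then $F=x^\nu$ and $P=x^\nu-x^{\nu+1}$, contradicting $P(0)=1$. So $r_F$ identifies $V$ with the ring $\mathcal O=\mathbb Q[x]F+\mathbb Q[x]$.

Equation (11) also has two roots in $\mathbb Q[[x]]$, with $F_+\equiv P$ and $F_-\equiv0$ modulo $x^3$. They give two embeddings $r\mapsto r_\pm$ of $\mathbb Q(x,F)$ into $\mathbb Q((x))$. For $r=uF+v$ we have
$$u=\frac{r_+-r_-}{F_+-F_-},\qquad v=r_+-uF_+.\tag{13}$$
Since $F_+-F_-$ has constant term $1$, the map $r\mapsto(r_+,r_-)$ identifies $\mathcal O/x^k\mathcal O$ with $(\mathbb Q[[x]]/x^k)^2$.

**Step 1: a unit.** The norm of $F$ is $-x^{2\nu+1}$. The norm of $\zeta=x^{2\nu}+[\nu]F$ is
$$x^{2\nu}\big(x^{2\nu}+[\nu](P-x[\nu])\big)=x^{2\nu}.$$
Therefore
$$\varepsilon=F^{2\nu}/\zeta^{2\nu+1}$$
has norm $1$ and lies in $\mathcal O[1/x]$. In $\mathbb L$ we have $\zeta=x^{2\nu}+\cdots$, so $\varepsilon=x^{-N}+\cdots$.

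Modulo $x^2$ we have $\zeta_+\equiv[\nu]P$, and hence
$$\varepsilon_+\equiv P^{-1}[\nu]^{-2\nu-1}\equiv\begin{cases}1-x,&\nu=1,\\1-(2\nu+1)x,&\nu\ge2.\end{cases}\tag{14}$$
Both $\varepsilon_+$ and $\varepsilon_-=1/\varepsilon_+$ are power series, so (13) shows that $\varepsilon\in\mathcal O$. Let $E\in SL_2(\mathbb Q[x])$ be the matrix with $r_F(wE)=\varepsilon\,r_F(w)$.

**Step 2: a formula on each residue class.** For $j\ge1$, apply Proposition 5 to $M=\operatorname{diag}(x^k,1)E^{-j}$, taking for $(a_0,b_0)$ the first row of $E^{-j}$. Here
$$G=x^kF,\qquad\Delta=x^k,\qquad J=\varepsilon^{-j},\qquad e=jN,\qquad\kappa=1,\qquad g=1.$$
The entry $c=(\varepsilon^{-j}-\varepsilon^j)/(2F-P)$ is monic of degree $jN-\nu-1$. So every $n=m+jN$ with $m\ge0$ is allowed.

Since $\kappa=1$, the constant $C$ does not depend on $k$. The case $k=m=0$ and (12) give $C=(-1)^{\nu j}$. As $N$ is even,
$$H_{m+jN}(x^kF)=(-1)^{\nu j+km}\,B_m^F\big(\varphi^{(j)}_0,\dots,\varphi^{(j)}_{k-1}\big),\qquad\varphi_i^{(j)}(w)=\pi_i(wE^j).\tag{15}$$
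This also holds for $j=0$, by the case $c=0$ of Proposition 5. The determinant $B_m^F$ depends linearly on the exterior product of its $k$ functionals.

**Step 3: polynomiality and the degree bound.** Let $r=r_F(w)$. By (13), the first component of $wE^j$ equals $\varepsilon_+^{2j}r_+-r_-$ times a power series that is independent of $w$ and has constant term $1$. This factor changes the first $k$ coefficients unitriangularly, so it does not affect the exterior product.

By (14), $y=2\log\varepsilon_+=y_1x+\cdots$ has $y_1\ne0$. Thus $\mathbb Q[[x]]=\mathbb Q[[y]]$ and $\varepsilon_+^{2j}=\exp(jy)$. Define linearly independent functionals on $V$ by
$$\alpha_i(w)=[y^i]\,r_+,\qquad\beta_i(w)=[y^i]\,r_-\qquad(0\le i<k).$$
Then
$$\bigwedge_{i=0}^{k-1}\varphi_i^{(j)}=y_1^{\binom k2}\,\Psi(j),\qquad\Psi(j)=\bigwedge_{i=0}^{k-1}\Big(\sum_{l=0}^i\frac{j^{\,i-l}}{(i-l)!}\,\alpha_l-\beta_i\Big).$$
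This is a polynomial in $j$. Its terms are indexed by pairs of subsets $I,L\subseteq\{0,\dots,k-1\}$ of equal size $s$, and have the form
$$\pm\,j^{\,\sum I-\sum L}\det\Big(\frac1{(i-l)!}\Big)_{i\in I,\,l\in L}\ \bigwedge_{l\in L}\alpha_l\wedge\bigwedge_{i\notin I}\beta_i,$$
where $1/(i-l)!=0$ for $i<l$.

The exponent of $j$ is at most $s(k-s)$. Equality holds only for $I=\{k-s,\dots,k-1\}$ and $L=\{0,\dots,s-1\}$. In that case, multiplying row $i$ by $i!$ produces a Vandermonde determinant in falling factorials, so the determinant equals
$$\prod_{i=0}^{s-1}\frac{i!}{(k-s+i)!}\ne0.$$
Hence $\Psi$ has degree exactly $\lfloor k^2/4\rfloor$. By (15), for every $m\ge0$ the expression $(-1)^{\nu j}H_{m+jN}(x^kF)$ is a polynomial $\Pi_m(j)$ of degree at most $\lfloor k^2/4\rfloor$.

**Step 4: the bound is attained.** Let $h=\lfloor k/2\rfloor$. By Step 3, the leading coefficient of $\Psi$ is a nonzero multiple of the exterior product of the list
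$$\psi=\begin{cases}(\alpha_0,\beta_0,\dots,\alpha_{h-1},\beta_{h-1}),&k=2h,\\(\alpha_0,\beta_0,\dots,\alpha_{h-1},\beta_{h-1},\ \alpha_h+\lambda\beta_h),&k=2h+1,\end{cases}$$
for some $\lambda\in\mathbb Q$.

The common kernel of these $k$ independent functionals is a $\mathbb Q[x]$-submodule of $V$. Indeed, its elements satisfy $r_\pm\equiv0\pmod{y^h}$, and then $xr_\pm\equiv0\pmod{y^{h+1}}$. So the kernel equals $VM_\infty$ for a polynomial matrix $M_\infty$ with $\deg\det M_\infty=k$. The coordinate functionals of $M_\infty$ span the same space as $\psi$.

Let $G_\infty$ be the transform of $F$ by $M_\infty$. By Proposition 5, there is an integer $e_\infty$ such that $B_m^F(\psi)$ is a nonzero multiple of $H_{m+e_\infty}(G_\infty)$ for all large $m$. The series $G_\infty$ is irrational because $F$ is. By Kronecker's theorem, $B_m^F(\psi)\ne0$ for some $m\ge0$.

For this $m$, the polynomial $\Pi_m$ has degree exactly $\lfloor k^2/4\rfloor$. Since $\Pi_{m+N}(j)=(-1)^\nu\Pi_m(j+1)$, the same holds for the residue of $m$ modulo $N$. ∎

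**Example.** Take $\nu=1$, $\ell=4$ and $m=0$, so that $k=2$ and $N=4$. The vectors $z_0^F,z_1^F$ have remainders $F-x$ and $xF-x^2-1$. Modulo $x^2$, the corresponding values of $\varepsilon_+^{2j}r_+-r_-$ are $1+(1-2j)x$ and $(1+2j)x$. So (15) gives $H^{(4)}_{4j}=(-1)^j(2j+1)$. This agrees with the values $1,-3,5,-7$ listed in [HP1].
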